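\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,titlesec}
\usepackage[margin=2.5cm]{geometry}
\setlist[enumerate]{topsep=2pt,itemsep=1pt,label=\textup{(\arabic*)}}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{IntroThm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}
\titleformat{\section}[block]{\filcenter\normalfont\large\bfseries}{\thesection.}{.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{.5em}{}
\titlespacing*{\subsection}{0pt}{\topsep}{.5em}

\newcommand{\PP}{\mathbb{P}}\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cH}{\mathcal{H}}\newcommand{\cI}{\mathcal{I}}
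\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\sA}{\mathsf{A}}\newcommand{\sB}{\mathsf{B}}\newcommand{\sD}{\mathsf{D}}
\newcommand{\sP}{\mathsf{P}}\newcommand{\sR}{\mathsf{R}}\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}\newcommand{\sU}{\mathsf{U}}\newcommand{\sV}{\mathsf{V}}
\newcommand{\dd}{\mathrm{d}}\newcommand{\dR}{\mathrm{dR}}\newcommand{\one}{\mathbf{1}}
\newcommand{\gm}{\mathfrak{m}}\newcommand{\isom}{\xrightarrow{\sim}}
\DeclareMathOperator{\Fil}{Fil}\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\AH}{AH}\DeclareMathOperator{\Pf}{Pf}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\pr}{pr}

\begin{document}

\begin{center}
\textbf{\Large COMPUTING THE $F$-ZIPS OF A PROJECTIVE VARIETY}
\vspace{2mm}

\textbf{\Large FROM ITS EQUATIONS}
\end{center}
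\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4mm}

\begin{quote}\small
\textbf{Abstract.} Let $X$ be a smooth projective variety over a perfect field of characteristic~$p$. We give formulas, in terms of homogeneous equations for~$X$, for its de Rham cohomology together with the Hodge filtration, the conjugate filtration and the Cartier isomorphisms. There is no restriction on~$p$, on the dimension, or on the equations. For curves we obtain the Dieudonn\'e module of the $p$-kernel of the Jacobian; this extends a theorem of Moonen from complete intersections of degree prime to~$p$ to all curves. For complete intersections of any dimension the answer is expressed through a single map $\xi\mapsto G\cdot\xi^p$, where $G$ is a product of Artin--Hasse exponentials.
\end{quote}

\section{Introduction}

For a smooth hypersurface $X\subset\PP^n$ with equation $f=0$ over a perfect field~$k$ of characteristic~$p$, Frobenius acts on $H^{n-1}(X,\cO_X)$ by a matrix of coefficients of~$f^{p-1}$. This Hasse--Witt matrix is only one piece of a finer invariant. De Rham cohomology has a Hodge filtration~$\Fil^\bullet$ and a conjugate filtration~$\Fil_\bullet$, and the inverse Cartier operator gives semilinear bijections $\varphi_j\colon\gr^j\to\gr_j$. Such a structure is called an $F$-zip~\cite{MW}. For a curve, the $F$-zip $H^1_\dR$ is equivalent to the Dieudonn\'e module of the $p$-kernel of the Jacobian, and its isomorphism class over~$\bar k$ is the Ekedahl--Oort type.

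Moonen \cite[Theorem~3.14]{Mo} found a formula for the Ekedahl--Oort type of a complete intersection curve whose degree is prime to~$p$. For a plane curve it supplements the operator $A\mapsto f^{p-1}A^p$ by a second operator $A\mapsto f^{p-2}A^p$. In this paper we remove all three restrictions in that theorem: the degree may be divisible by~$p$, the variety need not be a complete intersection, and its dimension is arbitrary. We also work over~$k$ itself rather than over~$\bar k$.

The main result is Theorem~\ref{thm:main}. To the equations of an arbitrary smooth $X\subset\PP^n$ it attaches two filtered complexes of finite dimensional vector spaces with the same associated graded, and a semilinear quasi-isomorphism between them that is given by a closed formula. One complex computes de Rham cohomology with its Hodge filtration, the other accounts for the conjugate filtration, and the identification of the graded complexes is the inverse Cartier operator. We do not assume that $p>\dim(X)$, that $X$ lifts modulo~$p^2$, or that the Hodge--de Rham spectral sequence degenerates.

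For a curve $C\subset\PP^n$ the outcome is that the two formulas for plane curves remain valid, with $f$ replaced by the product of any regular sequence of length $n-1$ in the ideal of~$C$. A third formula gives the Verschiebung. This is Theorem~\ref{thm:curve}. The case that needs the least notation is that of a complete intersection, so we state it here. Let $\AH(t)=\exp\bigl(\sum_{\nu\ge0}t^{p^\nu}/p^\nu\bigr)$ be the Artin--Hasse exponential, whose coefficients are $p$-integral.

\begin{IntroThm}
Let $X\subset\PP^n$ be a smooth complete intersection of dimension $m=n-c\ge1$ over a perfect field~$k$ of characteristic~$p$, with equations $f_1,\ldots,f_c\in k[x_0,\ldots,x_n]$. Let $\sR$ be the space of Laurent polynomials in $x_0,\ldots,x_n,y_1,\ldots,y_c$ modulo the monomials that have a non-negative exponent. Grade it by $\deg(x_j)=1$ and $\deg(y_i)=-\deg(f_i)$. Say that $x^ay_1^{-1-e_1}\cdots y_c^{-1-e_c}$ has weight $e_1+\cdots+e_c$, and write $\eta_{(j)}$ for the part of $\eta\in\sR$ of weight~$j$. Put
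\[
w=\sum_i y_if_i\,,\qquad G=\prod_{t}\AH(t)\,,\qquad
N=\Bigl\{\eta\in\sR_0\Bigm|\tfrac{\partial\eta}{\partial z}=\tfrac{\partial w}{\partial z}\cdot\eta\ \text{ for every variable }z\Bigr\}\,,
\]
where $t$ runs over the terms in the monomial expansion of~$w$. If $m$ is even, let $M=N$. If $m$ is odd, write $f_i=\sum_jf_{ij}x_j$ with $f_{ij}$ homogeneous, let $\Pf$ be the Pfaffian of the $2$-form $\dd\bigl(\sum_{i,j}y_if_{ij}\,\dd x_j\bigr)$, and let $M$ consist of the $\eta\in N$ for which $(x_0\cdots x_ny_1\cdots y_c)^{-1}$ does not occur in $\Pf\cdot\,\eta$. (If $p\nmid\deg(X)$ then again $M=N$.)

Every element of~$M$ can be written as $G\cdot\xi^p$ for a unique $\xi\in\sR_0$, and this $\xi$ is annihilated by all $\partial G/\partial z$. There is an isomorphism $H^m_\dR(X)/H^m_\dR(\PP^n)\cong M$ under which
\[
\Fil^j=\bigl\{\eta\in M\bigm|\eta_{(i)}=0\text{ for }i<j\bigr\}\,,\qquad
\Fil_j=\bigl\{G\cdot\xi^p\in M\bigm|\xi_{(i)}=0\text{ for }i>j\bigr\}\,,
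\]
and for $\eta\in\Fil^j$ and $G\cdot\xi^p\in\Fil_j$ we have
\[
\varphi_j[\eta]=[G\cdot\xi^p]\quad\Longleftrightarrow\quad\eta_{(j)}=(-1)^{c+j}\,\xi_{(j)}\,.
\]
\end{IntroThm}

Several other methods compute part of this information. Kudo~\cite{Ku} computes Frobenius on $H^i(X,\cO_X)$ for arbitrary projective~$X$. For curves one can work with function fields, as in an implementation by Weir, and Booher obtains the whole $p$-divisible group from a suitable lift of a plane model; see~\cite{Bo} for both. So for curves it is the formula that is new, and not the existence of an algorithm. For hypersurfaces and large~$p$, the $F$-zip can be extracted from $p$-adic calculations of Frobenius such as those in \cite{AKR,BV}, by Mazur's theorem~\cite{Ma}. A sequel on certain varieties of higher dimension is announced in~\cite{Mo}; we have not seen it.

Two of our ingredients have close precedents. The comparison in Section~\ref{sec:PD} is modelled on the comparison of prismatic with crystalline cohomology of Bhatt and Scholze~\cite{BS}, in the form given by Ogus \cite[Section~5.1]{Og}; see also \cite{AcSu} for degrees less than~$p$. Our sheaf~$\cP$ plays the role of the prismatic envelope modulo~$p$. We construct it from explicit global generators, which is what leads to formulas, and we use no prismatic theory. The series~$G$ and the operators $\partial/\partial z-\partial w/\partial z$ come from Dwork's theory~\cite{Dw}, as developed for complete intersections by Adolphson and Sperber~\cite{AdSp}. They also found an exceptional class for $m$ odd and $p\mid\deg(X)$, of which the Pfaffian above is the counterpart.

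\section{$F$-zips and divided powers}\label{sec:PD}

\subsection{}
Let $k$ be a perfect field of characteristic $p>0$, and let $\sigma$ be its Frobenius. For $X$ smooth and proper over~$k$, the Hodge filtration~$\Fil^j$ and the conjugate filtration~$\Fil_j$ of $H^i_\dR(X)$ are the images of the hypercohomology of the subcomplexes $\Omega^{\ge j}_X$ and $\tau_{\le j}\Omega^\bullet_X$. The inverse Cartier operator
\[
C^{-1}\colon\Omega^j_X\longrightarrow\cH^j(\Omega_X^\bullet)
\]
is multiplicative, sends $a$ to~$a^p$ and $\dd a$ to $a^{p-1}\dd a$, and is a $\sigma$-linear isomorphism of sheaves \cite[Theorem~7.2]{Ka}. If the Hodge--de Rham spectral sequence degenerates then $C^{-1}$ induces bijections $\varphi_j\colon\gr^jH^i_\dR(X)\to\gr_jH^i_\dR(X)$. The two filtrations and the~$\varphi_j$ make up the $F$-zip $H^i_\dR(X)$.

\subsection{}
Let $\PP=\PP^n$ and $\sS=k[x_0,\ldots,x_n]$. From now on $X\subset\PP$ is smooth and geometrically connected, of dimension $m\ge1$ and codimension $c\ge1$. Its homogeneous ideal is $I=(f_1,\ldots,f_r)$, with $\deg(f_i)=d_i$, and its ideal sheaf is~$\cI$. We write $\Gamma^j$ for the $j$th divided power of the vector bundle~$\cI/\cI^2$, with $\Gamma^j=0$ for $j<0$. In multi-index notation, $1_i$ is the $i$th unit vector and $\one=(1,\ldots,1)$.

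Grade $\Omega^a_\sS$ by $\deg(\dd x_j)=1$. The associated sheaf~$\Lambda^a$ is a sum of copies of~$\cO_\PP(-a)$. Contraction~$\iota$ with the Euler vector field gives locally split exact sequences
\begin{equation}\label{eq:Euler}
0\longrightarrow\Omega^a_\PP\longrightarrow\Lambda^a\xrightarrow{\ \iota\ }\Omega^{a-1}_\PP\longrightarrow0\,.
\end{equation}
Let $\zeta$ be the ring endomorphism of~$\Omega^\bullet_\sS$ with $\zeta(a)=a^p$ for $a\in\sS$ and $\zeta(\dd x_j)=x_j^{p-1}\dd x_j$. It extends to localizations, and $\zeta(\dd t)=t^{p-1}\dd t$ whenever $t$ is a scalar multiple of a Laurent monomial. Hence $\zeta$ acts on~$\Omega^\bullet_\PP$, takes values in the closed forms, and induces~$C^{-1}$.

\subsection{}\label{ssec:PD}
Let $\sD$ be the divided power envelope of $I\subset\sS$, and $\cD$ the associated sheaf on~$\PP$. We use the following standard facts; see \cite[Sections 3 and~6]{BO}. The graded $\sS$-module~$\sD$ is spanned by the products $f^{[e]}=f_1^{[e_1]}\cdots f_r^{[e_r]}$, and those with $|e|\ge j$ span an ideal~$\sD^{[j]}$. For $g\in I$ we have $g^p=0$ in~$\sD$. There is an integrable connection~$\nabla$ on~$\sD$, a derivation with $\nabla g^{[a]}=g^{[a-1]}\dd g$, and on $\sD\otimes\Omega^\bullet_\sS$ the operator $\nabla\iota+\iota\nabla$ is multiplication by the degree.

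Divided power envelopes commute with flat base change. So if $s_1,\ldots,s_c$ are local generators of~$\cI$ that belong to a system of \'etale coordinates, then locally $\cD=\cO_\PP\otimes_{k[s]}k\langle s\rangle$. This is a free module over $\cO_\PP/(s_1^p,\ldots,s_c^p)$ with basis~$s^{[pb]}$, for $b\in\mathbb N^c$. Moreover $\cD^{[j]}/\cD^{[j+1]}=\Gamma^j$.

\subsection{}
Introduce variables $y_1,\ldots,y_r$, let $w=\sum y_if_i$, and let $G=\prod_t\AH(t)\in\sS[[y]]$, the product running over the terms of~$w$. From $\AH'(t)/\AH(t)=\sum_{\nu\ge0}t^{p^\nu-1}$ we get
\begin{equation}\label{eq:dlogG}
\frac{\dd G}{G}=\sum_i\sum_{\nu\ge0}\Bigl(y_i^{p^\nu}\,\zeta^\nu(\dd f_i)+f_i^{p^\nu}y_i^{p^\nu-1}\,\dd y_i\Bigr)\,.
\end{equation}
The terms with $\nu=0$ add up to~$\dd w$. The series $\sum_e(-1)^{|e|}f^{[e]}y^e\in\sD[[y]]$ has logarithmic derivative~$-\dd w$. As $f_i^p=0$ in~$\sD$, its product with~$G$ is killed by all $\partial/\partial y_i$. We may therefore define elements $u_e\in\sD$ by
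\begin{equation}\label{eq:ue}
G\cdot\sum_e(-1)^{|e|}f^{[e]}y^e=\sum_eu_e\,y^{pe}\,.
\end{equation}
Put $u_e=0$ if $e$ has a negative entry. Differentiation with respect to the~$x_j$ gives
\begin{equation}\label{eq:nablau}
\nabla u_e=\sum_i\sum_{\nu\ge0}u_{e-p^\nu1_i}\,\zeta^{\nu+1}(\dd f_i)\,.
\end{equation}

Let $\sP_j\subset\sD$ be the set of sums $\sum_{|e|\le j}a_e^p\,u_e$ with $a_e\in\sS$, and let $\sP=\bigcup_j\sP_j$. We regard these as $\sS$-modules on which $a$ acts as multiplication by~$a^p$, and we divide all degrees in~$\sP$ by~$p$. Thus $u_e$ has degree $\sum e_id_i$, and $I$ annihilates~$\sP$. The associated sheaves $\cP_j\subset\cP$ are $\cO_X$-modules, and they are subsheaves of~$\cD$. Define
\[
\Phi\colon\sP\otimes_\sS\Omega_\sS^a\longrightarrow\sD\otimes_\sS\Omega^a_\sS\qquad\text{by}\quad\Phi(\mu\otimes\omega)=\mu\otimes\zeta(\omega)\,.
\]

\begin{proposition}\label{prop:P}
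\begin{enumerate}
\item The sheaf $\cP$ is a subring of~$\cD$, its filtration is multiplicative, and $u_e\mapsto f^{[e]}$ gives an isomorphism of graded $\cO_X$-algebras $\bigoplus_j\cP_j/\cP_{j-1}\isom\bigoplus_j\Gamma^j$.
\item There is an $\cO_X$-linear differential~$\theta$ on $\cP\otimes\Omega^\bullet_\PP$ with $\nabla\Phi=\Phi\theta$. It is induced by
\begin{equation}\label{eq:theta}
\theta(u_e\otimes\omega)=\sum_i\sum_{\nu\ge0}u_{e-p^\nu1_i}\otimes\zeta^\nu(\dd f_i)\wedge\omega\,.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
We work on a standard affine chart, with coordinates $z_1,\ldots,z_n$, and dehomogenize. Formulas \eqref{eq:ue} and~\eqref{eq:nablau} remain valid. Dehomogenizing changes $\dd f_i$, apart from a power of the homogenizing variable, only by a multiple of~$f_i$. Since $f_i$ acts as zero on~$\cP$, the homogeneous and dehomogenized forms of~\eqref{eq:theta} agree.

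Locally choose $s_1,\ldots,s_c$ as in~\ref{ssec:PD}, and let $\cE_j\subset\cD$ be the $\cO_\PP$-span of the $s^{[pb]}$ with $|b|\le j$. (This is the usual conjugate filtration of a divided power envelope, cf.~\cite{Bh}.) It is a multiplicative filtration, and $s^{[a]}\in\cE_j$ if $\sum\lfloor a_i/p\rfloor\le j$. For $g=\sum g_is_i$ we have $g^{[t]}=\sum_{|a|=t}g_1^{a_1}\cdots g_c^{a_c}s^{[a]}$. Hence $g^{[t]}\in\cE_{\lfloor t/p\rfloor}$, and
\[
g^{[pt]}\equiv\sum_{|b|=t}\bigl(g_1^{b_1}\cdots g_c^{b_c}\bigr)^p\,s^{[pb]}\pmod{\cE_{t-1}}\,.
\]
Let $F$ be the absolute Frobenius of~$\PP$. Since $\binom{pa+pb}{pa}\equiv\binom{a+b}{a}\bmod p$, we obtain a ring isomorphism $\bigoplus\cE_j/\cE_{j-1}\cong\bigoplus F^*\Gamma^j$ under which $(-1)^tg^{[pt]}$ corresponds to $1\otimes g^{[t]}$, for every $g\in\cI$. By~\eqref{eq:ue}, the element $u_e$ lies in~$\cE_{|e|}$ and has class $1\otimes f^{[e]}$.

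Let $\vartheta_i=z_i\,\partial/\partial z_i$, acting through~$\nabla$. We have
\[
F^*\Gamma^j=\bigoplus_{0\le\alpha_1,\ldots,\alpha_n<p}z^\alpha\otimes\Gamma^j\,,
\]
and $\vartheta_i$ acts on the summand with index~$\alpha$ as the scalar~$\alpha_i$, because $\vartheta_is^{[pb]}\in\cE_{|b|-1}$. Call a section of~$\cD$ \emph{special} if it is killed by a power of each~$\vartheta_i$. Special sections form a ring, by the Leibniz rule. The contraction of a $1$-form $\zeta(\omega)$ with~$\vartheta_i$ is a $p$th power, so \eqref{eq:nablau} shows that $\vartheta_i\cP_j\subset\cP_{j-1}$. Hence all sections of~$\cP$ are special.

Conversely, a special section of~$\cE_j$ has its class in $1\otimes\Gamma^j$. The $f^{[e]}$ with $|e|=j$ generate~$\Gamma^j$, so after locally subtracting a section of~$\cP_j$ we get a special section of~$\cE_{j-1}$. By induction, $\cP_j$ is exactly the sheaf of special sections of~$\cE_j$. This proves~(1), and it shows that $\cD=\bigoplus_\alpha z^\alpha\otimes\cP$.

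In particular multiplication by $(z_{i_1}\cdots z_{i_a})^{p-1}$, for distinct indices, is an injective map $\cP\to\cD$. So $\Phi$ is injective on $\cP\otimes\Omega^a_\PP$. By~\eqref{eq:nablau} and because $\zeta(\omega)$ is closed, $\nabla\Phi(u_e\otimes\omega)$ is the image under~$\Phi$ of the right hand side of~\eqref{eq:theta}. This gives~(2).
\end{proof}

\subsection{}\label{ssec:AB}
For $0\le a\le m$ put
\[
\cA^a=\bigl(\cD/\cD^{[m+1-a]}\bigr)\otimes\Omega^a_\PP\,,\qquad\cB^a=\cP_{m-a}\otimes\Omega^a_\PP\,.
\]
With the differentials $\nabla$ and~$\theta$ these are complexes, and we have morphisms
\[
\cB^\bullet\xrightarrow{\ \Phi\ }\cA^\bullet\xrightarrow{\ \pr\ }\Omega^\bullet_X\,.
\]
Let $\Fil^j\cA^a$ be the image of $\cD^{[j-a]}\otimes\Omega^a_\PP$, and let $\Fil_j\cB^a=\cP_{j-a}\otimes\Omega_\PP^a$ for $j\le m$. For $0\le j\le m$, both $\gr^j\cA^\bullet$ and $\gr_j\cB^\bullet$ are the complex~$K_j$ given by
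\[
K_j^a=\Gamma^{j-a}\otimes\Omega^a_\PP\,,\qquad f^{[e]}\otimes\omega\longmapsto\sum_if^{[e-1_i]}\otimes\dd f_i\wedge\omega\,.
\]
Indeed, the terms of~\eqref{eq:theta} with $\nu\ge1$ strictly lower the filtration.

For every $j\ge0$, restriction of forms is a quasi-isomorphism $K_j\to\Omega^j_X[-j]$. To see this, note that locally $\bigoplus_jK_j$ is the tensor product of $\bigoplus_j\Omega^j_X[-j]$ with the complexes $k\langle s_i\rangle\to k\langle s_i\rangle\,\dd s_i$, each of which is a resolution of~$k$.

\begin{theorem}\label{thm:sheaf}
For $0\le j\le m$ the maps $\pr\colon\Fil^j\cA^\bullet\to\Omega_X^{\ge j}$ and $\pr\circ\,\Phi\colon\Fil_j\cB^\bullet\to\tau_{\le j}\Omega^\bullet_X$ are quasi-isomorphisms. On graded pieces, the first induces the restriction map $K_j\to\Omega^j_X[-j]$, and the second induces its composition with~$C^{-1}$. In particular $\Phi\colon\cB^\bullet\to\cA^\bullet$ is a quasi-isomorphism.
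\end{theorem}

\begin{proof}
The complex $\Fil_j\cB^\bullet$ is zero in degrees $>j$, so it maps to $\tau_{\le j}\Omega^\bullet_X$. The induced map $K_j\to\cH^j(\Omega^\bullet_X)[-j]$ sends $\omega\in K_j^j$ to the class of $\zeta(\omega)|_X$, which is $C^{-1}(\omega|_X)$. The description of the graded pieces of~$\pr$ is clear. By~\ref{ssec:AB} and Cartier's theorem, both maps are quasi-isomorphisms on graded pieces, and the filtrations are finite.
\end{proof}

\subsection{}\label{ssec:delta}
If $p>m$ we can dispense with divided powers. Let $\tilde I\subset W(k)[x_0,\ldots,x_n]$ be the inverse image of~$I$; it contains~$p$. Let $\phi$ be the lift of Frobenius with $\phi(x_j)=x_j^p$, and let $\delta(g)\in\sS$ be the reduction of $\bigl(\phi(g)-g^p\bigr)/p$.

\begin{lemma}\label{lem:largep}
Suppose $p>m$ and $0\le j\le m$. Then $\cD/\cD^{[j+1]}=\cO_\PP/\cI^{j+1}$, and $\cP_j$ is the sheaf associated with $\tilde I^j/\tilde I^{j+1}$. The inclusion $\cP_{j-1}\subset\cP_j$ is multiplication by~$p$, the map $\cP_j\to\Gamma^j$ is reduction modulo~$p$, and $\theta$ is induced by~$\dd$. The map $\Phi\colon\cB^\bullet\to\cA^\bullet$ is given by
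\[
g_1\cdots g_j\otimes\omega\longmapsto\delta(g_1)\cdots\delta(g_j)\,\zeta(\omega)\qquad(g_1,\ldots,g_j\in\tilde I)\,.
\]
\end{lemma}

\begin{proof}
For $i<p$ we have $\Sym^i(\cI/\cI^2)=\Gamma^i$. This gives the first assertion, and with Proposition~\ref{prop:P} it gives $\Sym^j\cP_1=\cP_j$.

For $g\in\tilde I$ with reduction~$\bar g$, put $\kappa(g)=\delta(g)-\bar g^{[p]}\in\sD$. The map $\kappa$ is additive because $\frac1p\binom pi\equiv-1/\bigl(i!\,(p-i)!\bigr)$ for $0<i<p$. Further $\kappa(ag)=\bar a^p\kappa(g)$, as $\bar g^p=0$, and $\kappa(p)=1=u_0$. Let $\tilde f_i$ be the lift of~$f_i$ with Teichm\"uller coefficients. Comparing logarithms in characteristic zero, we find that the factor of~$G$ involving~$y_i$ is congruent modulo $y_i^{p^2}$ to
\begin{equation}\label{eq:Gapprox}
\AH(f_iy_i)\cdot\sum_{b<p}\delta(\tilde f_i)^b\,y_i^{pb}/b!\,.
\end{equation}
Substituting this in~\eqref{eq:ue} and using $f_i^p=0$ gives $u_{1_i}=\kappa(\tilde f_i)$. So $\kappa$ defines a surjection from the sheaf of $\tilde I/\tilde I^2$ to~$\cP_1$. Both are vector bundles of rank $c+1$ on~$X$, so it is an isomorphism. As $X$ is regularly embedded in~$\PP^n_{W(k)}$, the sheaf of $\tilde I^j/\tilde I^{j+1}$ is $\Sym^j\cP_1$.

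The descriptions of $\cP_j\to\Gamma^j$ and of the derivation~$\theta$ can be checked on the generators $p$ and~$\tilde f_i$. The formula for~$\Phi$ holds because $\bar g^{[p]}\in\sD^{[m+1]}$.
\end{proof}

\section{Projective varieties}\label{sec:general}

We now pass from sheaves to finite dimensional vector spaces. For this we place $X$ inside a complete intersection of the same dimension, which may be singular or non-reduced, and use that $H^m$ is a right exact functor.

\subsection{}\label{ssec:T}
Let $\gm=(x_0,\ldots,x_n)$, and let $\sT=H^{n+1}_\gm(\sS)$ be the space of Laurent polynomials in the~$x_j$ modulo the monomials that have a non-negative exponent. The $p$th power map and the derivatives $\partial_j=\partial/\partial x_j$ act on~$\sT$. Choose a regular sequence of homogeneous elements $h_1,\ldots,h_c\in I$. Put $h=h_1\cdots h_c$ and $d=\deg(h)$, and for $q\ge1$ let
\[
\sT^{(q)}=\bigl\{A\in\sT\bigm|h_i^q\cdot A=0\text{ for all }i\bigr\}\,.
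\]
Tensor products of modules are taken over~$\sS$.

\begin{lemma}\label{lem:T}
For graded $\sS$-modules~$L$ annihilated by $h_1^q,\ldots,h_c^q$ there are natural isomorphisms
\[
\bigl(\sT^{(q)}\otimes L\bigr)_{t-qd}\isom H^m\bigl(\PP,\tilde L(t)\bigr)\,,\qquad A\otimes\mu\longmapsto[A\otimes\mu]_q\,,
\]
with the following properties.
\begin{enumerate}
\item We have $h\cdot\sT^{(q+1)}=\sT^{(q)}$, and $[B\otimes\mu]_{q+1}=[hB\otimes\mu]_q$.
\item Suppose $q\le p$. Let $L'$ be annihilated by the~$h_i$, and let $\psi\colon L'\to L$ be an additive map that multiplies degrees by~$p$, with $\psi(a\mu)=a^p\psi(\mu)$. Then $\psi[A\otimes\mu]_1=[h^{p-q}A^p\otimes\psi(\mu)]_q$.
\item If $L$ is $\sD\otimes\Omega^a_\sS$ or $(\sD/\sD^{[i]})\otimes\Omega_\sS^a$, and $A=hB$ with $B\in\sT^{(q+1)}$, then
\[
\nabla[A\otimes\mu]_q=\Bigl[A\otimes\nabla\mu+\sum_j\bigl(\partial_jA+qB\,\partial_jh\bigr)\otimes\dd x_j\wedge\mu\Bigr]_q\,.
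\]
(In the second case $\nabla$ takes values in $(\sD/\sD^{[i-1]})\otimes\Omega_\sS^{a+1}$.)
\end{enumerate}
\end{lemma}

\begin{proof}
As the $h_i$ form a regular sequence, their \v Cech complex gives an exact sequence
\[
0\to\sS\to\bigoplus_i\sS[h_i^{-1}]\to\cdots\to\sS[h^{-1}]\to\sU\to0\,.
\]
The map $a\mapsto a/h^q$ identifies $\sS^{(q)}=\sS/(h_1^q,\ldots,h_c^q)$ with the submodule of~$\sU$ annihilated by the~$h_i^q$. Some $h_i$ is invertible on each localization that occurs, so these localizations have no local cohomology, and no Koszul cohomology with respect to $h_1^q,\ldots,h_c^q$. This has two consequences. First, the only non-zero local cohomology of~$\sU$ is $H^{m+1}_\gm(\sU)\cong\sT$. This isomorphism commutes with $p$th powers and with the~$\partial_j$, because these act on the whole sequence and on its localizations. Second, the Koszul cochain complex of the~$h_i^q$ on~$\sU$ is a right resolution of~$\sS^{(q)}$. It follows that $\alpha\mapsto\alpha/h^q$ is an isomorphism $H^{m+1}_\gm(\sS^{(q)})\isom\sT^{(q)}$, of degree~$-qd$.

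The ring $\sS^{(q)}$ has dimension $m+1$, so on its modules $H^{m+1}_\gm$ is right exact. It also commutes with direct sums. Hence $\alpha\otimes\mu\mapsto\alpha\cdot\mu$ is an isomorphism $H^{m+1}_\gm(\sS^{(q)})\otimes L\isom H^{m+1}_\gm(L)$. As $m\ge1$, the target is $\bigoplus_tH^m(\tilde L(t))$. We define $[(\alpha/h^q)\otimes\mu]_q=\alpha\cdot\mu$.

Now (1) follows from the surjection $\sS^{(q+1)}\to\sS^{(q)}$. For~(2), let $A=\alpha/h$. Then $\psi(\alpha\cdot\mu)=\alpha^p\cdot\psi(\mu)$ and $\alpha^p/h^q=h^{p-q}A^p$. For~(3), write $B=\alpha/h^{q+1}$ with $\alpha\in H^{m+1}_\gm(\sS^{(q+1)})$. Since $\partial_j$ maps $\sS^{(q+1)}$ to~$\sS^{(q)}$, the Leibniz rule gives $\nabla(\alpha\cdot\mu)=\alpha\cdot\nabla\mu+\sum\partial_j\alpha\cdot\dd x_j\wedge\mu$. Finally $(\partial_j\alpha)/h^q=\partial_jA+qB\,\partial_jh$.
\end{proof}

\subsection{}\label{ssec:ell}
Choose an integer $\ell>m$ such that
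\begin{equation}\label{eq:vanish}
H^b\bigl(X,\Gamma^j\otimes\Omega^a_\PP(-t)\bigr)=0\qquad\text{for $b<m$, \ $a+j\le m$, \ $t\ge\ell-m$.}
\end{equation}
By Serre duality and Serre vanishing, every large~$\ell$ has this property. For curves and for complete intersections one may take $\ell=m+1$. Indeed, in the first case the sheaves in~\eqref{eq:vanish} embed in sums of negative line bundles. In the second case \eqref{eq:Euler} resolves them on the right by sums of sheaves $\cO_X(-i)$ with $i>0$, which have no cohomology below degree~$m$.

\subsection{}\label{ssec:complexes}
Put $q=\min(p,m+1)$. Let $J$ run over the non-empty subsets of $\{j\mid x_j\notin I\}$, and write $x_J=\prod_{j\in J}x_j$. For $0\le a\le m$ define
\begin{align*}
\sA^{a,J}&=\Ker(\iota)\ \text{ on }\ \bigl(\sT^{(q)}\otimes(\sD/\sD^{[m+1-a]})\otimes\Omega^a_\sS\bigr)_{-qd-(\ell-a)|J|}\,,\\
\sB^{a,J}&=\Ker(\iota)\ \text{ on }\ \bigl(\sT^{(1)}\otimes\sP_{m-a}\otimes\Omega^a_\sS\bigr)_{-d-(\ell-a)|J|}\,.
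\end{align*}
Let $\sA^\bullet$ and~$\sB^\bullet$ be the direct sums of these spaces, with the summand $(a,J)$ placed in degree $m+a+1-|J|$. The differentials have two kinds of components. The component from $(a,J)$ to $(a+1,J)$ is
\[
\eta\longmapsto x_J\,\nabla\eta+(\ell-a)\,\dd(x_J)\wedge\eta\quad\text{on }\sA^\bullet\,,\qquad\qquad\xi\longmapsto x_J\,\theta(\xi)\quad\text{on }\sB^\bullet\,,
\]
where $\nabla$ is given by Lemma~\ref{lem:T}(3) and $\theta$ by~\eqref{eq:theta}. If $J=\{j_0<\cdots<j_s\}$ with $s\ge1$, the component from $(a,J)$ to $(a,J\setminus\{j_i\})$ is multiplication by $(-1)^{a+i}x_{j_i}^{\ell-a}$.

Let $\Fil^j\sA^{a,J}$ consist of the elements that are sums of tensors $A\otimes f^{[e]}\otimes\omega$ with $|e|+a\ge j$. Let $\Fil_j\sB^{a,J}$ consist of those that are sums of tensors $A\otimes u_e\otimes\omega$ with $|e|+a\le j$.

\begin{theorem}\label{thm:main}
Let $X\subset\PP^n$ be a smooth geometrically connected variety of dimension~$m$, with $0<m<n$, over a perfect field of characteristic~$p$. Define $\sA^\bullet$ and~$\sB^\bullet$ as in~\textup{\ref{ssec:complexes}}.
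\begin{enumerate}
\item For all~$i$ we have $H^i(\sA^\bullet)\cong H^i_\dR(X)$, and the image of $H^i(\Fil^j\sA^\bullet)$ is the $j$th step of the Hodge filtration. Further, $H^i(\gr^j\sA^\bullet)\cong H^{i-j}(X,\Omega^j_X)$.
\item The map $\Phi\colon\sB^\bullet\to\sA^\bullet$ that on $\sB^{a,J}$ is given by
\[
\Phi(A\otimes u_e\otimes\omega)=x_J^{(p-1)(\ell-a)}\,h^{p-q}A^p\otimes u_e\otimes\zeta(\omega)
\]
is a $\sigma$-linear quasi-isomorphism. The image of $H^i(\Fil_j\sB^\bullet)$ in $H^i_\dR(X)$ is the $j$th step of the conjugate filtration, and $\Phi$ induces a bijection $H^i(\gr_j\sB^\bullet)\to H^{i-j}\bigl(X,\cH^j(\Omega_X^\bullet)\bigr)$.
\item The rule $A\otimes f^{[e]}\otimes\omega\mapsto h^{q-1}A\otimes u_e\otimes\omega$ defines an isomorphism of complexes $\gr^j\sA^\bullet\isom\gr_j\sB^\bullet$. Under the identifications in \textup{(1)} and~\textup{(2)} it induces~$C^{-1}$.
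\end{enumerate}
In particular, if the Hodge--de Rham spectral sequence degenerates, these formulas give the $F$-zip $H^i_\dR(X)$ for every~$i$.
\end{theorem}

\begin{proof}
The graded pieces of $\cA^a$ and~$\cB^a$ are vector bundles on the integral scheme~$X$, so multiplication by~$x_J$ is injective on them. Let $\cA_J^a\subset\cA^a$ be the image of
\[
x_J^{\ell-a}\colon\cA^a\bigl(-(\ell-a)|J|\bigr)\hookrightarrow\cA^a\,,
\]
with the induced filtration, and define $\cB^a_J$ and~$K_{j,J}^a$ in the same way. By the Leibniz rule $\cA_J^\bullet$ is a subcomplex of~$\cA^\bullet$, and by linearity $\cB_J^\bullet$ is a subcomplex of~$\cB^\bullet$. Both have graded pieces~$K_{j,J}$, and $\Phi(\cB^\bullet_J)\subset\cA^\bullet_J$.

For fixed~$a$, the inclusions with alternating signs give a complex
\[
\cdots\longrightarrow\bigoplus_{|J|=2}\cA^a_J\longrightarrow\bigoplus_{|J|=1}\cA^a_J\longrightarrow\cA^a\longrightarrow0\,.
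\]
This is the tensor product of~$\cA^a$ with the Koszul complex of the elements $x_j^{\ell-a}$, for $x_j\notin I$. They have no common zero on~$X$, so the complex is exact. The same holds for~$\cB^a$ and for all filtration steps and graded pieces. Hence in Theorem~\ref{thm:sheaf} we may replace $\cA^\bullet$, $\cB^\bullet$ and~$K_j$ by the total complexes of the $\cA^\bullet_J$, the~$\cB^\bullet_J$ and the~$K_{j,J}$, compatibly with all maps.

By~\eqref{eq:vanish}, the terms of these total complexes, and all subquotients of their filtrations, have cohomology only in degree~$m$. So their hypercohomology is computed by applying $H^m$ to each term and shifting degrees by~$m$, and this operation commutes with taking filtration steps and graded pieces.

It remains to recognize the resulting complexes. The module $\sD/\sD^{[m+1]}$ is annihilated by $h_i^q=q!\,h_i^{[q]}$, and $\sP$ by~$h_i$. By \eqref{eq:Euler} and~\eqref{eq:vanish}, replacing $\Omega^a_\PP$ by~$\Lambda^a$ gives an injection on~$H^m$ whose image is the kernel of~$\iota$. This is true for $\cA^a_J$ and~$\cB^a_J$, and also for their quotients by filtration steps. Lemma~\ref{lem:T} therefore identifies $H^m(\cA^a_J)$ with~$\sA^{a,J}$ and $H^m(\cB^a_J)$ with~$\sB^{a,J}$, as filtered spaces. The formulas for the differentials and for~$\Phi$ follow from parts (2) and~(3) of that lemma and the identities
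\begin{gather*}
\nabla\bigl(x_J^{\ell-a}\eta\bigr)=x_J^{\ell-a-1}\bigl(x_J\nabla\eta+(\ell-a)\,\dd(x_J)\wedge\eta\bigr)\,,\\
\theta\bigl(x_J^{\ell-a}\xi\bigr)=x_J^{\ell-a-1}\cdot x_J\theta(\xi)\,,\qquad
\Phi\bigl(x_J^{\ell-a}\xi\bigr)=x_J^{\ell-a}\cdot x_J^{(p-1)(\ell-a)}\Phi(\xi)\,.
\end{gather*}
By Lemma~\ref{lem:T}(1) and Proposition~\ref{prop:P}(1), the rule in~(3) is the identity map of $H^m(K^a_{j,J})$.
\end{proof}

\begin{remark}
Only the $f^{[e]}$ and~$u_e$ with $|e|\le m$ occur, and $q\le m+1$. So the dimensions of $\sA^\bullet$ and~$\sB^\bullet$ are bounded in terms of $n$, $r$, $\ell$, $d$ and the~$d_i$, independently of~$p$. By Lemma~\ref{lem:T}, the complexes depend only on the sheaves associated with $\sD/\sD^{[j+1]}$ and~$\sP_j$. For $p>m$ these are described by Lemma~\ref{lem:largep}. For any~$p$ they embed in their stalks at the generic point of~$X$, so the relations between their generators can be found by expanding in the basis of~\ref{ssec:PD}.
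\end{remark}

\section{Curves}\label{sec:curves}

For a curve the condition $p>m$ is automatic, and the sets~$J$ are not needed.

\subsection{}
Let $X=C$ be a curve. Keep the notation of \ref{ssec:delta} and~\ref{ssec:T}, so that $h=h_1\cdots h_{n-1}$ has degree~$d$. Put
\[
E=\sT^{(2)}/I^2\sT^{(2)}\,,\qquad E'=\sT^{(1)}\otimes(\tilde I/\tilde I^2)\,,\qquad\sV^a=\bigl(\sT^{(1)}/I\sT^{(1)}\bigr)\otimes\Omega^a_\sS\,.
\]
Define $\nabla\colon E\to\sV^1$ and $\theta\colon E'\to\sV^1$ by
\[
\nabla[A]=h\,\dd A+2A\,\dd h\,,\qquad\theta(A\otimes g)=A\,\dd\bar g\,,
\]
where $\bar g$ is the reduction of~$g$ modulo~$p$. Let
\begin{align*}
M&=\Bigl\{\sum_jx_j\eta_j\in E_{-2d}\Bigm|\eta_j\in E_{-2d-1}\,,\ \sum_j\nabla\eta_j\wedge\dd x_j\in\iota\sV^3\Bigr\}\,,\\
M'&=\Bigl\{\sum_jx_j\xi_j\in E'_{-d}\Bigm|\xi_j\in E'_{-d-1}\,,\ \sum_j\theta(\xi_j)\wedge\dd x_j\in\iota\sV^3\Bigr\}\,.
\end{align*}

\begin{theorem}\label{thm:curve}
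Let $C\subset\PP^n$ be a smooth geometrically connected curve over a perfect field of characteristic~$p$. Then
\[
\Phi(A\otimes g)=\bigl[h^{p-2}\,\delta(g)\,A^p\bigr]
\]
defines a $\sigma$-linear bijection $M'\to M$. The Dieudonn\'e module of the $p$-kernel of the Jacobian of~$C$ is isomorphic to~$M$, with
\[
F[A]=\bigl[h^{2p-2}A^p\bigr]\,,\qquad V\Bigl(\Phi\bigl(\textstyle\sum_ihA_i\otimes g_i\bigr)\Bigr)=\bigl[\textstyle\sum_i\bar g_iA_i\bigr]\qquad\bigl(A,A_i\in\sT^{(2)}\bigr)\,.
\]
If $p\nmid\deg(C)$ then $M$ is the kernel of~$\nabla$ on~$E_{-2d}$, and $M'$ is the kernel of~$\theta$ on~$E'_{-d}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:largep} we have $\cA^0=\cO_\PP/\cI^2$, the sheaf~$\cB^0$ is associated with $\tilde I/\tilde I^2$, and $\cA^1=\cB^1=\Omega^1_\PP|_C$. By Lemma~\ref{lem:T},
\[
H^1(\cA^0)=E_{-2d}\,,\qquad H^1(\cB^0)=E'_{-d}\,,\qquad H^1(\Lambda^a|_C)=\sV^a_{-d}\,,
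\]
and similarly for all twists. The same lemmas show that $\nabla$, $\theta$ and~$\Phi$ are given by the stated formulas. (For~$\nabla$, take $q=2$ in Lemma~\ref{lem:T}(3) and then apply Lemma~\ref{lem:T}(1).) The sheaf $\Omega^1_\PP|_C\subset\cO_C(-1)^{n+1}$ has no global sections. So $\HH^1(\cA^\bullet)$ and $\HH^1(\cB^\bullet)$ are the kernels of the maps from $H^1(\cA^0)$ and $H^1(\cB^0)$ to $H^1(\Omega^1_\PP|_C)$.

By right exactness of~$H^1$, every class in $H^1(\cA^0)$ has the form $\iota\bigl(\sum\eta_j\,\dd x_j\bigr)$, and $\iota$ identifies $(\sV^2/\iota\sV^3)_{-d}$ with $H^1(\Omega^1_\PP|_C)$. As $\nabla\iota=-\iota\nabla$ on sheaves, it follows that $\HH^1(\cA^\bullet)=M$. In the same way $\theta\iota=-\iota\theta$ gives $\HH^1(\cB^\bullet)=M'$. By Theorem~\ref{thm:sheaf}, $M=H^1_\dR(C)$ and $\Phi\colon M'\to M$ is bijective.

By \cite[Section~5]{Oda}, the Dieudonn\'e module in question is $H^1_\dR(C)$, where $F$ is the projection to~$\gr^0$ followed by~$\varphi_0$, and $V$ is the projection to~$\gr_1$ followed by~$\varphi_1^{-1}$. The image of~$[A]$ in $H^1(\cO_C)=H^1(\cP_0)$ is $[hA\otimes1]_1$, which maps to $hA\otimes p\in M'$. Since $\delta(p)=1$, this gives the formula for~$F$. The image of $\sum hA_i\otimes g_i\in M'$ in $\HH^1(K_1)\subset H^1(\cI/\cI^2)$ is $\sum[hA_i\otimes\bar g_i]_1=\sum[A_i\otimes\bar g_i]_2$. The inclusion $K_1=\Fil^1\cA^\bullet\subset\cA^\bullet$ sends this to $\bigl[\sum\bar g_iA_i\bigr]$, which gives the formula for~$V$.

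The last assertion is proved as in \cite[Lemma~3.9]{Mo}. The kernel of $H^1(\Omega^1_\PP|_C)\to H^1(\Lambda^1|_C)$ is spanned by the class of the Euler sequence, whose image in $H^1(\Omega^1_C)=k$ is $\pm\deg(C)$. The images of $H^1(\cA^0)$ and $H^1(\cB^0)$ map to zero in $H^1(\Omega^1_C)$: the first because $\dd$ vanishes on $H^1(\cO_C)$, the second because $\theta$ factors through~$\cI/\cI^2$. If $p\nmid\deg(C)$, they therefore meet that kernel trivially.
\end{proof}

\begin{remark}
The Hasse--Witt triple of~$C$, in the sense of~\cite{Mo}, has underlying space $H^1(\cO_C)=(\sT^{(1)}/I\sT^{(1)})_{-d}$. By the theorem, its first operator is $[A]\mapsto[h^{p-1}A^p]$. On the kernel of this map, the second operator is $[A]\mapsto[h^{p-2}A^p]$, with values in $H^0(\Omega^1_C)=\Ker(F)\subset M$. Because we have a formula for~$V$, the Ekedahl--Oort type can be read off without making Serre duality explicit.
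\end{remark}

\section{Complete intersections}\label{sec:CI}

In this section we prove the theorem of the introduction, whose notation we use. Thus $r=c$, and we take $h_i=f_i$. By \cite[Th\'eor\`eme~1.5]{De}, the Hodge--de Rham spectral sequence of~$X$ degenerates, and $H^b(\PP,\Omega_\PP^a)\to H^b(X,\Omega_X^a)$ is bijective for $a+b<m$ and injective for $a+b=m$. In particular $H^m_\dR(X)/H^m_\dR(\PP)$ is an $F$-zip, with graded pieces $H^{m-j}(X,\Omega_X^j)/H^{m-j}(\PP,\Omega_\PP^j)$.

\subsection{}\label{ssec:rho}
The ring $\sS$ is flat over $k[f_1,\ldots,f_c]$, so $\sD$ is free over $\sS/(f_1^p,\ldots,f_c^p)$ with basis~$f^{[pb]}$. By Proposition~\ref{prop:P}, $\cP$ is the direct sum of the line bundles on~$X$ generated by the~$u_e$. By Lemma~\ref{lem:T}, the spaces $\bigoplus_tH^m(\cD(t))$ and $\bigoplus_tH^m(\cP(t))$ are $\sT^{(p)}\otimes\sD$ and $\sT^{(1)}\otimes\sP$. We map them to $\sR=\bigoplus_e\sT\cdot y^{-e-\one}$ by
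\[
\rho\bigl(A\otimes f^{[pb]}\bigr)=(-1)^{|b|}\,G_0\,A\,y^{-p(b+\one)}\,,\qquad\rho'(A\otimes u_e)=A\,y^{-e-\one}\,,
\]
where $G_0=\prod_i\sum_{a<p}(f_iy_i)^a/a!$. Both maps are $\sS$-linear and send the summand with index~$t$ to~$\sR_t$. The map~$\rho'$ is a bijection onto the set of elements annihilated by the~$f_i$. We use it to identify $H^m(\Gamma^j(t))$ with the elements of this set of degree~$t$ and weight~$j$.

\begin{lemma}\label{lem:dict}
The map $\rho$ is a bijection onto $\{\eta\in\sR\mid\partial\eta/\partial y_i=f_i\eta\text{ for all }i\}$. Under $\rho$ and~$\rho'$:
\begin{enumerate}
\item $\nabla$ becomes $\dd-\dd w$, the map $\theta$ becomes multiplication by $\dd G/G$, and $\Phi$ becomes $\xi\mapsto G\cdot\xi^p$;
\item a class in $H^m(\cD^{[j]}(t))$ with image~$\xi$ in $H^m(\Gamma^j(t))$ is sent to $(-1)^{c+j}\xi$ plus terms of weight~$>j$.
\end{enumerate}
\end{lemma}

\begin{proof}
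Modulo $(f_1^p,\ldots,f_c^p)$ the polynomial~$G_0$ is invertible, and by Wilson's theorem
\begin{equation}\label{eq:G0}
\dd G_0-G_0\,\dd w\equiv G_0\sum_iy_i^pf_i^{p-1}\dd f_i\,.
\end{equation}
As $(\partial/\partial y_i-f_i)^p=-f_i^p$, a solution of the equations $\partial\eta/\partial y_i=f_i\eta$ has its coefficients in~$\sT^{(p)}$. For such~$\eta$, \eqref{eq:G0} shows that the equations hold if and only if $G_0^{-1}\eta$ involves only $p$th powers of the~$y_i$. This proves the first assertion.

The formula for~$\nabla$ follows from \eqref{eq:G0}, from Lemma~\ref{lem:T}(3) with $q=p$, and from the relation $\nabla f^{[pb]}=-\sum_if_i^{p-1}f^{[p(b-1_i)]}\dd f_i$. The formula for~$\theta$ follows from \eqref{eq:dlogG} and~\eqref{eq:theta}. To treat~$\Phi$, rewrite~\eqref{eq:ue} as
\[
G\,G_0^{-1}\sum_b(-1)^{|b|}f^{[pb]}y^{pb}=\sum_eu_ey^{pe}\,.
\]
Taking the coefficient of the basis element~$f^{[0]}$ shows that $G\,G_0^{-1}\equiv\sum_ev_ey^{pe}$ for certain $v_e\in\sS/(f_1^p,\ldots,f_c^p)$. Then $u_e=\sum_{b\le e}(-1)^{|b|}v_{e-b}f^{[pb]}$. By Lemma~\ref{lem:T}(2),
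\[
\rho\,\Phi(A\otimes u_e)=\rho(A^p\otimes u_e)=G_0A^p\sum_{b\le e}v_{e-b}\,y^{-p(b+\one)}=G\cdot\bigl(A\,y^{-e-\one}\bigr)^p\,.
\]

For~(2), let $e=pb+a$ with $0\le a_i<p$. Then $f^{[e]}=f^{[pb]}\prod_if_i^{a_i}/a_i!$. Since $a_i!\,(p-1-a_i)!=(-1)^{a_i+1}$ in~$k$, we find
\[
\rho\bigl(A\otimes f^{[e]}\bigr)=(-1)^{c+|e|}\,h^{p-1}A\,y^{-e-\one}+(\text{terms of higher weight})\,.
\]
By Lemma~\ref{lem:T}(1), the image of $[A\otimes f^{[e]}]_p$ in $H^m(\Gamma^{|e|}(t))$ is $h^{p-1}A\,y^{-e-\one}$.
\end{proof}

\subsection{}
Let $Q_j$ be the space of elements of~$\sR_0$ of weight~$j$ that are annihilated by all $\partial w/\partial z$. It is the kernel of $H^m(\Gamma^j)\to H^m(\Gamma^{j-1}\otimes\Lambda^1)$. So the projection of~$K_j$ to its term of degree zero gives a map
\[
\epsilon_j\colon H^{m-j}(X,\Omega^j_X)=\HH^m(K_j)\longrightarrow Q_j\,.
\]

\begin{lemma}\label{lem:graded}
The kernel of~$\epsilon_j$ is $H^{m-j}(\PP,\Omega^j_\PP)$. If $m$ is even or $p\nmid\deg(X)$ then $\epsilon_j$ is surjective. For $j>m$ we have $Q_j=0$.
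\end{lemma}

\begin{proof}
Define $\hat K_j$ like~$K_j$, with $\Lambda^a$ in place of~$\Omega^a_\PP$. For $j>0$ its terms are sums of negative twists of~$\cO_X$, which have cohomology only in degree~$m$. Hence $\HH^m(\hat K_j)=Q_j$, and this is also true for $j=0$. As in~\ref{ssec:AB}, the complex $\hat K_j$ is quasi-isomorphic to $(\wedge^j\hat\Omega)[-j]$, where $\hat\Omega$ is the cokernel of $\cI/\cI^2\to\Lambda^1|_X$. The sheaf $\hat\Omega$ is an extension of~$\cO_X$ by~$\Omega^1_X$ whose class is, up to sign, the hyperplane class~$\lambda$. We obtain an exact sequence
\[
H^{m-j-1}(\Omega_X^{j-1})\xrightarrow{\ \lambda\ }H^{m-j}(\Omega_X^j)\xrightarrow{\ \epsilon_j\ }Q_j\longrightarrow H^{m-j}(\Omega_X^{j-1})\xrightarrow{\ \lambda\ }H^{m-j+1}(\Omega_X^j)\,.
\]
In total degree~$<m$ the Hodge cohomology of~$X$ is spanned by powers of~$\lambda$. This gives the kernel of~$\epsilon_j$. It also shows that the fourth term vanishes unless $m=2j-1$, in which case it is spanned by~$\lambda^{j-1}$. If $p\nmid\deg(X)$ then $\lambda^m\ne0$, so the last map is injective. For $j>m$ the second and fourth terms are zero.
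\end{proof}

\subsection{}
By the filtered Poincar\'e lemma \cite[6.13 and~7.2]{BO}, the map $\cD^{[j-\bullet]}\otimes\Omega_\PP^\bullet\to\Omega_X^{\ge j}$ is a quasi-isomorphism for all~$j$. Projection to the term of degree zero, followed by~$\rho$, therefore gives a map
\[
\epsilon\colon H^m_\dR(X)=\HH^m(\cD\otimes\Omega^\bullet_\PP)\longrightarrow N\,.
\]
It vanishes on $H^m_\dR(\PP)$, because $H^m(\cO_\PP)=0$. By Lemma~\ref{lem:dict}(2), if $\gamma\in\Fil^j$ has class~$\bar\gamma$ in~$\gr^j$ then
\begin{equation}\label{eq:symbol}
\epsilon(\gamma)=(-1)^{c+j}\epsilon_j(\bar\gamma)+(\text{terms of weight}>j)\,.
\end{equation}

\begin{proposition}\label{prop:image}
The image of~$\epsilon$ is~$M$. If $p\nmid\deg(X)$ then $M=N$.
\end{proposition}

\begin{proof}
Suppose first that $m$ is even or $p\nmid\deg(X)$. The operators $\partial/\partial z$ and $\partial w/\partial z$ change the weight by $0$ and~$-1$ if $z=x_i$, and by $1$ and~$0$ if $z=y_i$. So if $j$ is the lowest weight occurring in $\eta\in N$ then $\eta_{(j)}\in Q_j$. By Lemma~\ref{lem:graded} and~\eqref{eq:symbol}, we can remove this part by subtracting an element of the image of~$\epsilon$. As $Q_j=0$ for $j>m$, it follows that $\epsilon$ maps onto~$N$.

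It remains to show, for $m$ odd and any~$p$, that the image is~$M$. Let $Y^a=H^m(\cD\otimes\Lambda^a)$. Through~$\rho$ its elements are $a$-forms of degree zero with coefficients in~$\sR$, not involving the~$\dd y_i$. By the description of~$\sD$ in~\ref{ssec:rho}, the only cohomology of the sheaves $\cD\otimes\Lambda^a$ outside degree~$m$ is $H^0(\cD)=k$.

Resolve $\cD\otimes\Omega_\PP^a$ by $\cdots\to\cD\otimes\Lambda^{a+2}\to\cD\otimes\Lambda^{a+1}$, with differential~$\iota$ and augmentation~$(-1)^a\iota$. Since $\nabla\iota+\iota\nabla=0$, these resolutions form a double complex, and its terms have cohomology only in degree~$m$. Hence $\eta\in N$ lies in the image of~$\epsilon$ if and only if there are $\eta_a\in Y^a$, for $a=1,3,5,\ldots$, with
\begin{equation}\label{eq:zigzag}
\eta=\iota\eta_1\,,\qquad\nabla\eta_a+\iota\eta_{a+2}=0\,.
\end{equation}

Put $\alpha_i=\sum_jf_{ij}\,\dd x_j$ and $\alpha=\sum y_i\alpha_i$, and extend~$\iota$ by $\iota(\dd y_i)=-d_iy_i$. Then $\iota\alpha=w$. As $\alpha$ has degree zero, $\iota\,\dd\alpha=-\dd w$. Let $\tau$ be the sum of all divided powers of the $2$-form~$\dd\alpha$. Its top component is $\Pf$ times the volume form. We have $\dd\tau=0$ and $\iota\tau=-\dd w\wedge\tau$, as one sees by lifting the~$f_{ij}$ to characteristic zero. For a form with coefficients in~$\sR$, let $\Res$ denote the coefficient of $\bigwedge_z\dd z/z$. This functional kills the images of $\dd$ and~$\iota$. Define $\pi(\beta)=\Res(\beta\wedge\tau)$, so that $M=N\cap\Ker(\pi)$. For $\beta\in Y^a$ with $a$ odd we have $(\dd+\iota)(\beta\wedge\tau)=(\nabla\beta+\iota\beta)\wedge\tau$, and hence
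\begin{equation}\label{eq:pi}
\pi(\nabla\beta)+\pi(\iota\beta)=0\,.
\end{equation}
So \eqref{eq:zigzag} implies $\pi(\eta)=0$.

For the converse we determine the homology of $(Y^\bullet,\iota)$. The complex of sheaves $(\cD\otimes\Lambda^\bullet,\iota)$ is exact. Its hypercohomology spectral sequence shows that $(Y^\bullet,\iota)$ is exact except at~$Y^{m+1}$, where the homology is $H^0(\cD)=k$. The same holds with $\cO_X$ in place of~$\cD$, and $\cD\to\cO_X$ induces an isomorphism on homology. The complex for~$\cO_X$ has terms $(\sT^{(1)}\otimes\Omega_\sS^a)_{-d}$. Under wedge product and residue it is dual to the complex with terms $(\Omega_\sS^{n+1-a}/I\Omega_\sS^{n+1-a})_d$, which computes $\Tor^\sS_{n+1-a}(\sS/I,k)_d$. The algebra $\Tor^\sS(\sS/I,k)$ is the exterior algebra on $\Tor_1=I/\gm I$, and $f_i$ corresponds to the cycle~$\alpha_i$. So $\Tor_c$ is spanned by $\alpha_1\wedge\cdots\wedge\alpha_c$.

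Now for $\beta\in Y^{m+1}$, the only part of~$\tau$ that contributes to~$\pi(\beta)$ is $\bigwedge_i(\dd y_i\wedge\alpha_i)$. By Lemma~\ref{lem:dict}(2) with $j=0$, the number $\pi(\beta)$ is therefore, up to sign, the pairing of $\alpha_1\wedge\cdots\wedge\alpha_c$ with the image of~$\beta$ in $H^m(\Lambda^{m+1}|_X)$. Thus an $\iota$-cycle $\beta\in Y^{m+1}$ is a boundary if and only if $\pi(\beta)=0$.

Let $\eta\in M$. We solve~\eqref{eq:zigzag} step by step, starting with any $\eta_1$ such that $\iota\eta_1=\eta$. Suppose $\eta_1,\ldots,\eta_a$ have been found. Then $\iota\nabla\eta_a=-\nabla\iota\eta_a=0$, because $\iota\eta_a$ is either $\eta$ or $-\nabla\eta_{a-2}$. By~\eqref{eq:pi} we have $\pi(\nabla\eta_a)=-\pi(\eta)=0$. So $\nabla\eta_a$ is an $\iota$-boundary, also when $a=m$, and $\eta_{a+2}$ exists.
\end{proof}

\begin{proof}[Proof of the theorem in the introduction]
Let $\gamma\in H^m_\dR(X)$. By Theorem~\ref{thm:sheaf} it is the image of a unique class in $\HH^m(\cB^\bullet)$. Let $\epsilon'(\gamma)\in\sR_0$ be the image of this class under projection to $H^m(\cP_m)\subset H^m(\cP)$ followed by~$\rho'$. The map $\Phi\colon\cB^\bullet\to\cA^\bullet$ factors through $\cD\otimes\Omega^\bullet_\PP$, so by Lemma~\ref{lem:dict}(1),
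\[
\epsilon(\gamma)=G\cdot\epsilon'(\gamma)^p\,,\qquad\dd G\cdot\epsilon'(\gamma)=0\,.
\]
The map $\xi\mapsto G\cdot\xi^p$ is injective on~$\sR$, because $G$ is invertible. With Proposition~\ref{prop:image} this gives the assertion about the elements of~$M$. It also shows that $\epsilon'$ vanishes on $H^m_\dR(\PP)$.

By Theorem~\ref{thm:sheaf}, if $\gamma\in\Fil_j$ has class $\varphi_j(\beta)$ in~$\gr_j$, with $\beta\in H^{m-j}(X,\Omega^j_X)$, then
\begin{equation}\label{eq:symbol2}
\epsilon'(\gamma)=\epsilon_j(\beta)+(\text{terms of weight}<j)\,.
\end{equation}
By \eqref{eq:symbol}, \eqref{eq:symbol2} and Lemma~\ref{lem:graded}, the maps that $\epsilon$ and~$\epsilon'$ induce on $H^m_\dR(X)/H^m_\dR(\PP)$ are injective on the graded pieces of the Hodge filtration and of the conjugate filtration, respectively. Hence they are injective and strictly compatible with these filtrations. This gives the isomorphism with~$M$ and the description of $\Fil^j$ and~$\Fil_j$. The formula for~$\varphi_j$ follows by comparing \eqref{eq:symbol} with~\eqref{eq:symbol2}.
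\end{proof}

\begin{remark}\label{rem:practice}
To apply the theorem, one first solves the linear equations $(\partial G/\partial z)\cdot\xi=0$ in~$\sR_0$. The part of highest weight of a solution lies in some~$Q_j$, so only weights $\le m$ occur. By Lemma~\ref{lem:dict} and the relation $\nabla\Phi=\Phi\theta$, the elements $G\cdot\xi^p$ lie in~$N$. Only their parts of weight $\le m$ are needed, since $\Fil^{m+1}=0$ and the Pfaffian condition involves only the weight $(m+1)/2$.

For a hypersurface $f=0$ with $p>m$, let $A\in\sT^{(1)}$ and $0\le i,j\le m$. By~\eqref{eq:Gapprox}, the part of weight~$i$ of $G\cdot(A\,y^{-j-1})^p$ is
\[
\frac{f^{p-1-i}\,\delta(\tilde f)^j}{(p-1-i)!\;j!}\cdot A^p\,y^{-i-1}\,.
\]
For a plane curve, the cases $(i,j)=(0,0)$ and $(1,0)$ are, up to sign, Moonen's two operators.
\end{remark}

\begin{example}
Let $f=x_0^d+\cdots+x_n^d$ with $p\nmid d$. Consider the tuples~$a$ with $1\le a_i\le d-1$ and $|a|=(j+1)d$ for some~$j$. The monomials $\xi_a=x^{-a}y^{-j-1}$ form a basis of $\bigoplus Q_j$, and they are annihilated by the derivatives of $G=\prod_i\AH(yx_i^d)$. Write $pa_i=db_i+a_i'$ with $1\le a_i'\le d-1$. Then $b_i<p$, and
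\[
\eta_{a'}=b_0!\cdots b_n!\cdot G\cdot\xi_a^p
\]
equals $\xi_{a'}$ plus terms of higher weight. The elements~$\eta_a$ form a basis of~$M$ adapted to both filtrations, and the theorem gives
\[
\varphi_j[\eta_a]=\frac{(-1)^{j+1}}{b_0!\cdots b_n!}\,[\eta_{a'}]\,.
\]
These are the factorials familiar from Stickelberger's congruence for Gauss sums. For the plane cubic with $p=3b+1$, the map $\varphi_0$ has coefficient $-1/b!^3=(p-1)!/b!^3$, which is the Hasse invariant. The map $\varphi_1$ has coefficient $1/(2b)!^3$. As $b!\,(2b)!=-1$ in~$k$, the two coefficients have product~$1$, in agreement with Poincar\'e duality.
\end{example}

{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AKR} T.~Abbott, K.~Kedlaya, D.~Roe, \emph{Bounding Picard numbers of surfaces using $p$-adic cohomology.} S\'emin.\ Congr.~21 (2010), 125--159.

\bibitem{AcSu} P.~Achinger, J.~Suh, \emph{Some refinements of the Deligne--Illusie theorem.} arXiv:2003.09857.

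\bibitem{AdSp} A.~Adolphson, S.~Sperber, \emph{On the zeta function of a projective complete intersection.} arXiv:math/0610230.

\bibitem{BO} P.~Berthelot, A.~Ogus, \emph{Notes on crystalline cohomology.} Princeton Univ.\ Press, 1978.

\bibitem{BV} F.~Beukers, M.~Vlasenko, \emph{Dwork crystals I.} arXiv:1903.11155.

\bibitem{Bh} B.~Bhatt, \emph{$p$-adic derived de Rham cohomology.} arXiv:1204.6560.

\bibitem{BS} B.~Bhatt, P.~Scholze, \emph{Prisms and prismatic cohomology.} Ann.\ of Math.~196 (2022), 1135--1275.

\bibitem{Bo} J.~Booher, \emph{Computing crystalline cohomology and $p$-divisible groups for curves over finite fields.} arXiv:2601.14006.

\bibitem{De} P.~Deligne, \emph{Cohomologie des intersections compl\`etes.} SGA~7~II, Expos\'e~XI, Lecture Notes in Math.~340, Springer, 1973.

\bibitem{Dw} B.~Dwork, \emph{On the zeta function of a hypersurface.} Publ.\ Math.\ IH\'ES~12 (1962), 5--68.

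\bibitem{Ka} N.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin.} Publ.\ Math.\ IH\'ES~39 (1970), 175--232.

\bibitem{Ku} M.~Kudo, \emph{Computing representation matrices for the action of Frobenius to cohomology groups.} arXiv:1704.08110.

\bibitem{Ma} B.~Mazur, \emph{Frobenius and the Hodge filtration (estimates).} Ann.\ of Math.~98 (1973), 58--95.

\bibitem{Mo} B.~Moonen, \emph{Computing discrete invariants of varieties in positive characteristic. I.~Ekedahl--Oort types of curves.} arXiv:2202.08050.

\bibitem{MW} B.~Moonen, T.~Wedhorn, \emph{Discrete invariants of varieties in positive characteristic.} Int.\ Math.\ Res.\ Not.\ 2004, no.~72, 3855--3903.

\bibitem{Oda} T.~Oda, \emph{The first de Rham cohomology group and Dieudonn\'e modules.} Ann.\ Sci.\ \'Ecole Norm.\ Sup.~(4) 2 (1969), 63--135.

\bibitem{Og} A.~Ogus, \emph{Crystalline prisms: reflections and diffractions, present and past.} arXiv:2204.06621.

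\end{thebibliography}
}

\end{document}
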